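# Vanishing of Koszul modules by interpolation on lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aprodu, Farkas, Papadima, Raicu and Weyman proved that a Koszul module $W(V,K)$ with trivial resonance vanishes in degrees $q\ge \dim V-3$. We give a short proof that uses no sheaf cohomology and no representation theory. The subspace $K$ defines a finite projection of the Grassmannian of lines. Cramer's rule shows that the lines in a general fibre impose independent conditions on forms of degree $\dim V-3$, and the theorem follows by counting dimensions.

## 1. Introduction

Let $V$ be a complex vector space of dimension $n$, let $S=\bigoplus S_q=\operatorname{Sym}V$, and let $K\subseteq\bigwedge^2V$ be a subspace. The *Koszul module* $W(V,K)$ of Papadima and Suciu [11] is the graded $S$-module with components

$$W_q(V,K)=\operatorname{coker}\Big(\textstyle\bigwedge^3V\otimes S_{q-1}\longrightarrow(\bigwedge^2V/K)\otimes S_q\Big),$$

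where the map is induced by the Koszul differential. It is generated in degree $0$. The pair $(V,K)$ has *trivial resonance*, written $\mathcal R(V,K)=\{0\}$, if $K^\perp\subseteq\bigwedge^2V^\vee$ contains no nonzero decomposable element $x\wedge y$.

**Theorem 1** ([1, Main Theorem]). *If $\mathcal R(V,K)=\{0\}$, then $W_q(V,K)=0$ for all $q\ge n-3$.*

For $n\le2$ the hypothesis forces $K=\bigwedge^2V$ and $W(V,K)=0$. From now on we assume $n\ge3$.

### Previous work

The proof in [1] expresses $W(V,K)$ through sections of homogeneous bundles on the Grassmannian. It then analyses the hypercohomology spectral sequence of a twisted Koszul complex using Bott's theorem. This is also the proof presented in the 2026 survey [8]. The method was extended to characteristic $p\ge n-2$ in [2], and to strongly isotropic resonance in [3].

Ein and Lazarsfeld [6] mention an alternative, "largely equivalent" proof using vector bundles on projective space and Castelnuovo–Mumford regularity. Raicu and Sam [12] prove a bigraded analogue using the Buchsbaum–Rim complex. In arbitrary characteristic, Raicu and VandeBogert [13] prove vanishing in degree $2n-7$.

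Each of these arguments builds a long complex of sheaves and controls the higher cohomology of its terms.

### What is new

Section 2 proves Theorem 1 in full, replacing the complex of sheaves and its cohomology by the maximal minors of one $(n-2)\times(n-1)$ matrix. The geometric inputs are generic smoothness, Bézout's theorem, and the classical degree of the Grassmannian of lines. No result of the papers above is used.

Section 3 recovers the converse of Theorem 1 and the sharp bound on the Hilbert function from [1].

Section 4, which is not needed for Theorem 1, shows that the proof works in characteristic $p$ whenever $n-2=ap^e$ with $1\le a<p$ and $e\ge 0$. This contains the range $p\ge n-2$ of [2]. I have not found the larger range stated in the literature.

### Sources of ideas

The model for Lemma 3 is classical interpolation by a Bezoutian: a determinant that vanishes at two distinct points of a fibre and equals the Jacobian on the diagonal. The statement of Lemma 3 can also be deduced from the theory of Ulrich bundles on Grassmannians [5], which rests on Bott's theorem. The point here is that it has a direct proof and implies Theorem 1.

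The numerical identity (3) below appears in [4, §3]. There it is used to compare two divisors, with the vanishing theorem as an input.

## 2. Proof of Theorem 1

### Notation and standard facts

Put $U=V^\vee$ and $d=n-3$. We view $S_q$ as the forms of degree $q$ on $U$, and $\bigwedge^2V$ as the alternating bilinear forms on $U$. Identify $v\otimes g\in V\otimes S$ with the function $g(x)v(y)$ on $U\times U$. The Koszul differential $\delta\colon\bigwedge^2V\otimes S_q\to V\otimes S_{q+1}$ is then

$$\delta(\omega\otimes g)=g(x)\,\omega(x,y).$$

Let $Z_q$ be the kernel of the multiplication map $V\otimes S_{q+1}\to S_{q+2}$. Since the Koszul complex of $S$ is exact, the definition of $W$ can be rewritten as

$$W_q(V,K)=\operatorname{coker}\big(\delta\colon K\otimes S_q\to Z_q\big).\tag{1}$$

From $\dim S_q=\binom{n+q-1}{q}$ we get

$$\dim Z_q=n\dim S_{q+1}-\dim S_{q+2}=\frac{(n-1)(n+q)}{q+2}\,\dim S_q.\tag{2}$$

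In particular, $\dim Z_d=(2n-3)\dim S_d$.

Let $X\subset\bigwedge^2U$ be the set of nonzero decomposable elements. It is a smooth variety of dimension $2n-3$, and its tangent space at $x\wedge y$ is

$$T(x,y)=x\wedge U+y\wedge U.$$

Its projectivization is the Grassmannian $G=\operatorname{Gr}_2(U)$, which has dimension $2n-4$. The degree of $G$ is the Catalan number $N=\frac1{n-1}\binom{2n-4}{n-2}$ (Schubert; see [7, Proposition 4.12] or [9, Example 14.7.11]). Hence

$$\dim S_d=\binom{2n-4}{n-3}=(d+1)N.\tag{3}$$

Let $\pi\colon\bigwedge^2U\to K^\vee$ be the restriction map, whose kernel is $K^\perp$. The hypothesis of Theorem 1 says that $\pi$ has no zero on $X$.

### Step 1. A general fibre

The elements of $K$ are linear forms with no common zero on $G$. Since $\dim G=2n-4$, a general choice of $2n-3$ of them has no common zero on $G$, whereas fewer always have one. Replacing $K$ by their span can only enlarge the cokernel (1). So we may assume that

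$$\dim K=2n-3.$$

By generic smoothness [10, Corollary III.10.7], there is a dense open set $\Omega\subseteq K^\vee\setminus\{0\}$ of regular values of $\pi|_X$. Thus

$$\pi\big(T(x,y)\big)=K^\vee\quad\text{whenever }\pi(x\wedge y)\in\Omega.\tag{4}$$

Let $t\in\Omega$. The linear space $\Lambda=\mathbb P(\pi^{-1}(\mathbb Ct))$ has codimension $2n-4$. Since $\pi$ has no zero on $X$, each point of $G\cap\Lambda$ has a unique representative $\xi\in X$ with $\pi(\xi)=t$. By (4) the intersection is transverse, so by Bézout's theorem it has $N$ points:

$$X\cap\pi^{-1}(t)=\{\xi_1,\dots,\xi_N\}.$$

Let $L_i\subset U$ be the two-dimensional subspace with $\bigwedge^2L_i=\mathbb C\xi_i$. The $\mathbb P(L_i)$ are the lines of the title.

### Step 2. Cramer's rule

**Lemma 2.** *For each nonzero $y\in U$ there is a form $f_y\in S_d$ such that $f_y(x)$ depends only on $x$ modulo $\mathbb Cy$ and, for $x\notin\mathbb Cy$,*

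$$f_y(x)\ne0\iff\pi\big(T(x,y)\big)=K^\vee.$$

*Proof.* Every element of $y\wedge U$ is decomposable, so $\pi$ is injective on this $(n-1)$-dimensional space. Hence $Q=K^\vee/\pi(y\wedge U)$ has dimension $n-2$.

Choose a basis of $Q$ and a basis $e_1,\dots,e_{n-1},y$ of $U$. Write $\bar x$ for the column of the first $n-1$ coordinates $x_1,\dots,x_{n-1}$ of $x\in U$. Let $A(x)$ be the $(n-2)\times(n-1)$ matrix whose $r$-th column is the class of $\pi(x\wedge e_r)$ in $Q$. Its entries are linear forms in $\bar x$, and it has rank $n-2$ exactly when $\pi(T(x,y))=K^\vee$. Moreover $A(x)\bar x=0$, because $x\wedge x=0$.

Let $m(x)$ be the column of signed maximal minors of $A(x)$. By Cramer's rule, $A(x)m(x)=0$. If $m(x)\neq0$, then the kernel of $A(x)$ is one-dimensional. So $m(x)$ and $\bar x$ are always linearly dependent, and we have polynomial identities

$$x_rm_s=x_sm_r\qquad(1\le r,s\le n-1).$$

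The identity $x_1m_2=x_2m_1$ shows that $x_1$ divides $m_1$. Put $f_y=m_1/x_1$. This is a form of degree $n-3$ in $\bar x$, and $m(x)=f_y(x)\,\bar x$. The lemma follows. ∎

### Step 3. Interpolation

**Lemma 3.** *For every $t\in\Omega$, the restriction map*

$$\rho\colon S_d\longrightarrow\bigoplus_{i=1}^N\operatorname{Sym}^dL_i^\vee$$

*is bijective.*

*Proof.* Fix $i$ and a nonzero $y\in L_i$. We compute $\rho(f_y)$.

Let $j\ne i$ and $x\in L_j\setminus\mathbb Cy$. Then $\xi_j\in x\wedge U$ and $\xi_i\in y\wedge U$. So $\xi_j-\xi_i$ is a nonzero element of $T(x,y)$, and $\pi(\xi_j-\xi_i)=t-t=0$. Since $\dim T(x,y)=\dim K^\vee$, Lemma 2 gives $f_y(x)=0$. Such $x$ are dense in $L_j$, so

$$f_y|_{L_j}=0\qquad(j\ne i).$$

Now choose $x\in L_i$ with $x\wedge y=\xi_i$. By (4) and Lemma 2, $f_y(x)\ne0$. Since $f_y|_{L_i}$ factors through the one-dimensional space $L_i/\mathbb Cy$, we get

$$f_y|_{L_i}=c\,\ell^d\qquad(c\ne0),$$

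where $\ell$ is a linear form on $L_i$ with kernel $\mathbb Cy$.

As $y$ varies in $L_i$, every nonzero $\ell\in L_i^\vee$ occurs. The $d$-th powers of linear forms span $\operatorname{Sym}^dL_i^\vee$, so the image of $\rho$ contains the $i$-th summand. This holds for every $i$, so $\rho$ is surjective. By (3) it is bijective. ∎

### Step 4. Conclusion

We claim that $\delta\colon K\otimes S_d\to Z_d$ is injective. Let $\omega_1,\dots,\omega_{2n-3}$ be a basis of $K$, and suppose that forms $g_r\in S_d$ satisfy

$$\sum_r g_r(x)\,\omega_r(x,y)=0\qquad\text{for all }x,y\in U.$$

Take $t\in\Omega$. Given a nonzero $x\in L_i$, choose $y$ with $x\wedge y=\xi_i$. Then $\omega_r(x,y)=t(\omega_r)$, which depends on neither $x$ nor $i$. So the single form $\sum_r t(\omega_r)g_r$ vanishes on every $L_i$, and by Lemma 3 it is zero. This holds for all $t$ in the dense set $\Omega$, so every $g_r$ is zero. The claim follows.

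By (2), the spaces $K\otimes S_d$ and $Z_d$ have the same dimension. Hence $\delta$ is surjective, and $W_{n-3}(V,K)=0$ by (1). Since $W(V,K)$ is generated in degree $0$, it vanishes in all degrees $q\ge n-3$. This proves Theorem 1. ∎

## 3. The converse and the Hilbert function

The remaining assertions of [1, Theorems 3.1 and 3.2] follow at once.

**Corollary 4.** *If $\mathcal R(V,K)\neq\{0\}$, then $W_q(V,K)\ne0$ for all $q\ge0$. If $\mathcal R(V,K)=\{0\}$, then for $0\le q\le n-3$,*

$$\dim W_q(V,K)\le\binom{n+q-1}{q}\frac{(n-2)(n-q-3)}{q+2},$$

*with equality when $\dim K=2n-3$.*

*Proof.* Suppose that $0\ne a\wedge b\in K^\perp$. Evaluation at $(x,y)=(a,b)$ kills $\delta(K\otimes S_q)$, but it does not kill $Z_q=\delta(\bigwedge^2V\otimes S_q)$. So $W_q(V,K)\neq0$.

For the second statement, Step 1 reduces us to $\dim K=2n-3$. By Step 4, $\delta$ is injective on $K\otimes S_d$. Multiplying by a power of a nonzero linear form shows that it is injective on $K\otimes S_q$ for all $q\le d$. Thus

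$$\dim W_q(V,K)=\dim Z_q-(2n-3)\dim S_q.$$

Now use (2) and the identity $(n-1)(n+q)-(2n-3)(q+2)=(n-2)(n-q-3)$. ∎

## 4. Positive characteristic

**Theorem 5.** *Theorem 1 and Corollary 4 hold over any algebraically closed field in which the binomial coefficients $\binom{n-3}{i}$, for $0\le i\le n-3$, are all nonzero.*

By Lucas's theorem, in characteristic $p>0$ this condition means that $n-2=ap^e$ with $1\le a<p$ and $e\ge0$. It holds whenever $p\ge n-2$. It also holds for infinitely many $n$ in each characteristic, for example for $n=6,10,18,\dots$ when $p=2$. So the condition $p\geq n-2$ is not always necessary; compare the remark following [2, Theorem 1.3].

*Proof.* The facts about $X$ and $G$ recalled in Section 2 hold in every characteristic. Characteristic zero was used in two places.

First, Lemma 3 needs the $d$-th powers of linear forms to span the binary forms of degree $d$. Over an infinite field this follows from the binomial theorem, provided that all $\binom di$ are nonzero.

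Second, Step 1 used generic smoothness to find $\Omega$. We show that $\Omega$ exists in every characteristic. Assume that $\dim K=2n-3$ and that the resonance is trivial. Write $T_\xi$ for the tangent space to $X$ at $\xi$, and put

$$R=\{\xi\in X: T_\xi\cap K^\perp\ne0\}.$$

It suffices to prove that $\dim R\le2n-4$. We can then take $\Omega$ to be the complement of $\{0\}\cup\overline{\pi(R)}$.

The fibres of $\pi|_X$ are finite. Indeed, the fibre over $t\neq0$ is identified with the projective set $G\cap\Lambda$, which misses the hyperplane $\mathbb P(K^\perp)$ of $\Lambda$.

Let $Y$ be the locally closed set of elements of rank four in $K^\perp$. Each $\eta\in Y$ lies in $\bigwedge^2U_\eta$ for a unique four-dimensional subspace $U_\eta\subseteq U$. Choose a basis of $U_\eta$, so that elements of $\bigwedge^4U_\eta$ become scalars. In the six-dimensional space $\bigwedge^2U_\eta$, the decomposable elements form the irreducible Pfaffian quadric $\operatorname{Pf}=0$. We have $\operatorname{Pf}(\eta)\ne0$ and

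$$\operatorname{Pf}(\xi-\eta)=\operatorname{Pf}(\xi)-\xi\wedge\eta+\operatorname{Pf}(\eta).$$

Consider

$$P=\{(\xi,\eta)\in X\times Y:\ \xi-\eta\in X\}.$$

Since $\pi(\xi-\eta)=\pi(\xi)$, the projection $P\to X$ has finite fibres. So $\dim P\le2n-3$. The fibre of $P$ over $\eta\in Y$ contains

$$\{\xi\in\textstyle\bigwedge^2U_\eta:\ \operatorname{Pf}(\xi)=0,\ \ \xi\wedge\eta=\operatorname{Pf}(\eta)\}.$$

This set is nonempty, because $\eta$ is a sum of two decomposable elements of $\bigwedge^2U_\eta$. It is defined by two equations, so it has dimension at least $4$. Hence $\dim Y\le2n-7$.

Now consider

$$P'=\{(\xi,\eta)\in X\times Y:\ \eta\in T_\xi\}.$$

Let $\xi=x\wedge y$, and let $\eta=x\wedge u+y\wedge v$ be a nonzero element of $T_\xi\cap K^\perp$. Since $\eta$ is not decomposable, it has rank four and $U_\eta=\langle x,y,u,v\rangle$. Also $\xi\wedge\eta=0$. Therefore $P'$ projects onto $R$, and its fibre over $\eta\in Y$ lies in the four-dimensional set

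$$\{\xi\in\textstyle\bigwedge^2U_\eta:\ \operatorname{Pf}(\xi)=0,\ \ \xi\wedge\eta=0\}.$$

Hence $\dim P'\le\dim Y+4\le2n-3$. Every fibre of $P'\to R$ has positive dimension, because $\eta$ can be rescaled. So $\dim R\le2n-4$, as required. ∎
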